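# Upper bounds on the direct production of a light NMSSM pseudoscalar Higgs state at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive analytic upper bounds on the production of the lightest NMSSM pseudoscalar, $a_1$, in $gg\to a_1$, $b\bar b\to a_1$ and $bg\to ba_1$. We use the tree-level Higgs potential together with its leading top/stop correction. We first obtain an exact formula for the coupling of any CP-even Higgs state to $a_1a_1$. For $m_{a_1}\le 60$ GeV, this formula and the measured properties of the 125 GeV Higgs boson imply that the reduced Yukawa couplings of the $a_1$ obey

$$|X_u|+|X_d|\le \max\left\{\frac{140\ {\rm GeV}}{|\mu|},\ \frac{350\ {\rm GeV}}{M_A\sqrt{\sin\beta\cos\beta}}\right\}\le 1.4$$

throughout a broad parameter region extending to $\tan\beta=60$. Large $\tan\beta$ therefore cannot raise the bottom-quark induced rates above twice those for couplings of Standard Model strength, whatever the tuning and however the $a_1$ decays. Under our assumptions the two constants are optimal to within factors of 1.3 and 1.6. For $m_{a_1}$ up to 125 GeV we obtain a weaker bound from vacuum stability.

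## 1 Introduction

The Higgs boson observed at 125 GeV fits naturally into the next-to-minimal supersymmetric standard model (NMSSM), in which a singlet field generates the $\mu$-term [1,2]. With CP conserved, the neutral Higgs states are three scalars $h_{1,2,3}$ and two pseudoscalars $a_{1,2}$. The $a_1$ can be much lighter than the $Z$ boson, and its discovery would rule out the minimal model.

The LHC prospects for this state were reviewed in Ref. [3]. That work concluded that the $a_1$ can be found in gluon fusion and, for high luminosity and large $\tan\beta$, in $b\bar b$ and $bg$ fusion. It also emphasized the decay $h_2\to a_1a_1$ [4]. The bottom-quark induced rates are governed by $X_d=P\tan\beta$, where $P$ is the doublet component of the $a_1$. The question is thus how large $X_d$ can be.

This question has mostly been studied by sampling parameters. Cao et al. [5] scanned $\tan\beta\le30$ and found that, when the 125 GeV state can decay into $a_1a_1$, the Higgs data require a singlet component above 0.99. Taken as a bound, this leaves room for $|X_d|\approx4$. Bomark et al. [6] found $b\bar ba_1$ production unpromising in scans with partial universality. A scan, however, cannot exclude narrow regions in which the coupling of the 125 GeV state to $a_1a_1$ cancels.

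Analytically, that coupling has been examined for small mixing in Ref. [7], and mass correlations in the alignment limit are given in Refs. [8,9]. Recently Arcadi and Djouadi [10] noted that the NMSSM has enough parameters to cancel the coupling, and treated the doublet component as a free overall factor. Direct experimental limits on $X_d$ are collected in Refs. [10–12].

In this paper we show that the cancellation is impossible when $X_d$ is large. The result holds at every point of a parameter region that is unbounded in $\mu$, $A_\lambda$ and $A_\kappa$. It needs no universality, exact alignment or expansion in mixing angles. To our knowledge no such bound has been derived before.

Section 2 describes the Higgs sector and the constraints. In section 3 we derive the coupling formula, and in section 4 the bounds on the signal rates. Section 5 contains our conclusions.

## 2 The Higgs sector of the NMSSM

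### 2.1 Masses and couplings

The superpotential contains $\lambda\hat S\hat H_u\cdot\hat H_d+\frac13\kappa\hat S^3$. With real parameters and $v=174$ GeV, the potential of the neutral fields is

$$
\begin{aligned}
V={}&(m_u^2+\lambda^2|S|^2)|H_u|^2+(m_d^2+\lambda^2|S|^2)|H_d|^2+m_S^2|S|^2+|\kappa S^2-\lambda H_uH_d|^2\\
&+\frac{M_Z^2}{4v^2}\left(|H_u|^2-|H_d|^2\right)^2+\left(-\lambda A_\lambda SH_uH_d+\tfrac13\kappa A_\kappa S^3+{\rm h.c.}\right)+U(|H_u|).
\end{aligned}\tag{1}
$$

The smooth function $U$ represents the dominant top/stop correction and is arbitrary unless stated otherwise. All masses and Higgs self-couplings below are derivatives of (1).

The vacuum values are $v_u=v\sin\beta$, $v_d=v\cos\beta$ and $v_s$, and $\mu=\lambda v_s$. We take $\lambda>0$. Since (1) is unchanged when $S$, $A_\lambda$ and $A_\kappa$ all change sign, we may also take $\mu>0$. Define

$$
\begin{gathered}
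\eta=\sin\beta\cos\beta,\qquad \Lambda^2=\eta M_A^2=\mu(A_\lambda+\kappa v_s),\qquad M=\eta M_A,\qquad N=\eta\lambda\kappa v_s^2,\\
\xi=\frac{v}{v_s}=\frac{\lambda v}{\mu},\qquad \epsilon=\frac{3\lambda\kappa v^2}{\Lambda^2}=\frac{3N\xi^2}{M^2},\qquad \delta=\frac{|\epsilon|}{\xi}=\frac{3|\kappa|\mu v}{\Lambda^2}.
\end{gathered}\tag{2}
$$

We eliminate the soft masses by the minimization conditions. The standard CP-odd mass matrix [1] in the doublet–singlet basis then reads

$$
\mathcal P_{11}=M_A^2,\qquad \mathcal P_{12}=\Lambda^2(\xi-\epsilon/\xi),\qquad \mathcal P_{22}=M^2(\xi^2+\epsilon)-3\kappa A_\kappa v_s. \tag{3}
$$

Let $(P,Q)$, with $Q\ge0$, be the unit eigenvector of the $a_1$. Write $m_a$ for its mass and $\rho=m_a^2/M_A^2$. Its reduced couplings to up-type and down-type fermions are $X_u=P\cot\beta$ and $X_d=P\tan\beta$. We use

$$
X=X_u+X_d=P/\eta,\qquad Y=\xi Q,
$$

so that $X_u=X\cos^2\beta$ and $X_d=X\sin^2\beta$. The two eigenvalue equations give

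$$
(1-\rho)X+Y=Q\,\epsilon/\xi, \tag{4}
$$

$$
\mathcal P_{22}=m_a^2+(1-\rho)\frac{M^2X^2}{Q^2}=m_a^2+\frac{M^2(\epsilon/\xi-\xi)^2}{1-\rho}. \tag{5}
$$

Equation (5) assumes $\rho<1$, which implies $Q\neq0$.

In the CP-even matrix, written in the basis $(u,d,s)$, only $\mathcal M_{uu}$ depends on $U$. The other entries are [1]

$$
\begin{aligned}
\mathcal M_{dd}&=M_Z^2\cos^2\beta+M_A^2\sin^2\beta, &\mathcal M_{ud}&=\eta\,(2\lambda^2v^2-M_Z^2-M_A^2),\\
\mathcal M_{us}&=\xi\left[2\mu^2\sin\beta-\frac{M^2+N}{\sin\beta}\right], &\mathcal M_{ds}&=\xi\left[2\mu^2\cos\beta-\frac{M^2+N}{\cos\beta}\right],\\
\mathcal M_{ss}&=4\kappa^2v_s^2+\tfrac43M^2\xi^2-\tfrac13\mathcal P_{22}.
\end{aligned}\tag{6}
$$

In the last entry $A_\kappa$ has been eliminated, as in Refs. [2,8]. For a CP-even state $h$ with mass $m_h$ and unit eigenvector $(S_u,S_d,S_s)$, set

$$
C_u=\frac{S_u}{\sin\beta},\qquad C_d=\frac{S_d}{\cos\beta},\qquad C_s=\xi S_s,\qquad \Sigma=C_u+C_d,
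$$

$$
C_V=C_u\sin^2\beta+C_d\cos^2\beta,\qquad \tilde C=C_u\cos^2\beta+C_d\sin^2\beta .
$$

Here $C_u$, $C_d$ and $C_V$ are the usual reduced couplings to fermions and gauge bosons.

### 2.2 Parameter space and constraints

We consider the following conditions.

* **(C1)** $\lambda^2+\kappa^2\le\frac12$, $\ \mu\ge100$ GeV and $1\le\tan\beta\le60$.
* **(C2)** $M_A\ge600$ GeV and $\Lambda\ge250$ GeV.
* **(C3)** One CP-even state $h$ has $m_h=125$ GeV, $\ 0.8\le C_u\le1.2$, $\ |C_d|\le1.2$ and $C_V\ge0.8$.
* **(C4)** $\Gamma(h\to a_1a_1)\le1$ MeV.

Condition (C1) expresses perturbativity up to the unification scale and the LEP chargino limit [1,2].

Condition (C2) is motivated by $B\to X_s\gamma$ [13] and by heavy Higgs searches. In its benchmark interpretation, ATLAS excludes $\tan\beta>8$ at a mass of 1 TeV and $\tan\beta>19$ at 1.5 TeV [14]. These points have $\Lambda\approx350$ GeV. Since such limits depend on the rest of the spectrum, we allow $\Lambda$ down to 250 GeV, which admits $\tan\beta\approx16$ and $36$ at the two masses.

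Conditions (C3) and (C4) are a loose summary of the Higgs measurements. The state $h$ need not be the lightest scalar, and $C_d$ may have either sign. For otherwise standard decays, (C4) corresponds to a branching ratio of 20%. The ATLAS limits on undetected and invisible decays are 18% and 12% [15].

In numerical estimates all masses are in GeV. Condition (C1) gives

$$
\lambda^2v^2\le15138,\qquad |\lambda\kappa|\le\tfrac14,\qquad |\epsilon|\le 22707/\Lambda^2,\qquad \tfrac{60}{3601}\le\eta\le\tfrac12 . \tag{7}
$$

## 3 Higgs decays into a pair of light pseudoscalars

Let $g=\partial^3V/\partial h\,\partial a_1^2$ and $G=\sqrt2\,v\,g$. Then

$$
\Gamma(h\to a_1a_1)=\frac{G^2}{64\pi v^2m_h}\sqrt{1-4m_a^2/m_h^2}. \tag{8}
$$

The usual expression for $g$ is a long polynomial in the mixing matrices. It simplifies when the fields are written in terms of moduli and phases, as is customary for Goldstone bosons.

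**Theorem 1.** *For every CP-even mass eigenstate of (1),*

$$
G=-b\,M^2(X+Y)(X-2Y)+(m_h^2+m_a^2)C_sQ^2+(m_h^2-2m_a^2)\tilde CP^2+m_a^2\,\Sigma\,\eta^2X(2X-Y), \tag{9}
$$

*where*

$$
b\equiv\Sigma-\Big(1+\frac N{M^2}\Big)C_s
=\Big(2-\frac{2\lambda^2v^2-M_Z^2}{M_A^2}\Big)C_u+\frac{(m_h^2-M_Z^2\cos^2\beta)C_d-2\mu^2C_s}{M_A^2\sin^2\beta}. \tag{10}
$$

*Proof.* Put $x_i=\sqrt2v_i$ and $(P_u,P_d,P_s)=(P\cos\beta,P\sin\beta,Q)$. Along the directions $h$ and $a=a_1$, the three fields multiplied by $\sqrt2$ are

$$
r_ie^{i\varphi_i}=y_i+iaP_i,\qquad y_i=x_i+hS_i .
$$

Expanding (1) in the phases gives

$$
V=V_R(r)+\tfrac12\sum_{k=1}^3B_k(r)\theta_k^2+O(\varphi^4),
$$

where $V_R$ is the potential for real fields and

$$
\theta_1=\varphi_u+\varphi_d+\varphi_s,\qquad\theta_2=\varphi_u+\varphi_d-2\varphi_s,\qquad\theta_3=3\varphi_s .
$$

The coefficients are monomials: $B_1\propto r_ur_dr_s$, $B_2\propto r_ur_dr_s^2$ and $B_3\propto r_s^3$. In the vacuum, $B_1=2v^2(M^2-N)$ and $B_2=2v^2N$.

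Write $\sum_kB_k\theta_k^2=\sum_{ij}\Omega_{ij}\varphi_i\varphi_j$. Since $r_i=y_i+a^2P_i^2/(2y_i)+O(a^4)$ and $\varphi_i=aP_i/y_i+O(a^3)$,

$$
\frac{\partial^2V}{\partial a^2}\Big|_{a=0}=\sum_i\partial_iV_R(y)\frac{P_i^2}{y_i}+\sum_{ij}\Omega_{ij}(y)\frac{P_iP_j}{y_iy_j}. \tag{11}
$$

In the vacuum $\partial_iV_R=0$, the Hessian of $V_R$ is $\mathcal M$, and $\Omega_{ij}/(x_ix_j)$ is the $3\times3$ CP-odd mass matrix.

Now differentiate (11) at $h=0$. The first sum gives $m_h^2\sum_iS_iP_i^2/x_i$. The denominators in the second give $-2m_a^2\sum_iS_iP_i^2/x_i$. The derivative of $\Omega$ follows from the exponents of the monomials. Using $\sqrt2vS_i/x_i=C_i$, we obtain

$$
G=(m_h^2-2m_a^2)(\tilde CP^2+C_sQ^2)+\Sigma\,(w_1+w_2)+C_s(w_1+2w_2+3w_3). \tag{12}
$$

Here $w_k=B_k(\partial\theta_k/\partial a)^2$ in the vacuum, so $w_1+w_2+w_3=m_a^2$. With $D=X+Y$ and $F=X-2Y$,

$$
w_1=(M^2-N)D^2,\qquad w_2=NF^2 .
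$$

Equation (4) is equivalent to $(M^2-N)D+NF=m_a^2\eta^2X$. Multiplying this by $D$ and by $F$ gives

$$
w_1=m_a^2\eta^2XD-NDF,\qquad w_2=m_a^2\eta^2XF-(M^2-N)DF .
$$

Since $D+F=2X-Y$ and $2D+F=3X$, it follows that

$$
\begin{aligned}
w_1+w_2&=m_a^2\eta^2X(2X-Y)-M^2DF,\\
w_1+2w_2+3w_3&=3m_a^2-2w_1-w_2=3m_a^2Q^2+(M^2+N)DF .
\end{aligned}
$$

Substitution in (12) yields (9). Finally, the $d$ row of the CP-even eigenvalue equation, multiplied by $\cos\beta$, is

$$
(M^2+N)C_s=M^2(C_d-C_u)+\cos^2\beta\left[(2\lambda^2v^2-M_Z^2)\sin^2\beta\,C_u-(m_h^2-M_Z^2\cos^2\beta)C_d+2\mu^2C_s\right].
$$

This gives the second form of $b$ in (10). ∎

As a check, for unmixed singlet states (9) reduces to $g=\sqrt2\kappa(2\kappa v_s-A_\kappa)$, which can be read directly from (1).

The first term of (9) vanishes at $X=-Y$ and at $X=2Y$. These are the couplings of the Peccei–Quinn axion and of the $R$-axion [1,16], neither of which grows with $\tan\beta$. Away from these values the term is of order $M^2X^2$. We now show that the other terms cannot cancel it when $X$ is large.

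## 4 Pseudoscalar signal rates

### 4.1 The mass region $m_a\le60$ GeV

We first show that a large $X$ requires a large singlet vacuum value.

**Lemma.** *Assume (C1) and $\rho\le1/64$. Let $X_0\ge\max\{140/\mu,\,350/\Lambda\}$. Then $|\epsilon|\le0.186X_0^2$, and $|X|>X_0$ implies $\xi<0.26X_0$.*

*Proof.* The first claim follows from (7). By (4), $(1-\rho)|X|\le f(\xi)$, where $f(x)=x+|\epsilon|/x$ is convex for $x>0$.

Suppose that $\xi\ge0.26X_0$. Then $\xi$ lies between $0.26X_0$ and $\lambda vX_0/140$. At the lower end,

$$f\le(0.26+0.186/0.26)X_0<0.976X_0 .$$

At the upper end, the Cauchy–Schwarz inequality gives

$$
f\le vX_0\Big(\frac{\lambda}{140}+\frac{420|\kappa|}{350^2}\Big)\le\frac{vX_0}{\sqrt2}\Big(\frac1{140^2}+\frac{420^2}{350^4}\Big)^{1/2}<0.976X_0 .
$$

Hence $|X|\le\frac{64}{63}\,(0.976)X_0<X_0$. ∎

**Theorem 2.** *If (C1)–(C4) hold and $0\le m_a\le60$ GeV, then*

$$
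|X_u|+|X_d|=|X|\le X_0\equiv\max\left\{\frac{140\ {\rm GeV}}{\mu},\ \frac{350\ {\rm GeV}}{\Lambda}\right\}\le1.4 . \tag{13}
$$

*Proof.* The last inequality follows from (C1) and (C2). Suppose that $|X|>X_0$. We have $\rho\le0.01$, so the lemma and (4) give

$$
|Y|\le\xi<0.26X_0,\qquad Q\delta\ge0.73|X|,\qquad \Lambda\delta>255.5 . \tag{14}
$$

*Step 1: the CP-even singlet is heavy.* Let

$$K=4\kappa^2v_s^2=\frac{4\Lambda^4\delta^2}{9\lambda^2v^2}.$$

By (7), (14) and (C2),

$$
K>1.19\times10^5,\qquad
\frac{M^2X^2}{Q^2K}\le\frac{9\lambda^2v^2}{4(0.73)^2M_A^2}<0.178,\qquad
\frac{M^2}{K}=\frac{9\lambda^2v^2\eta}{4\Lambda^2\delta^2}<0.27 . \tag{15}
$$

Equations (5) and (6), with $m_h^2+m_a^2/3\le16825$, then give

$$
\mathcal M_{ss}-m_h^2\ge K-\tfrac13(0.178)K-16825>0.79K>9.4\times10^4 . \tag{16}
$$

*Step 2: singlet mixing cannot cancel the first term of (9).* The $s$ row of the CP-even eigenvalue equation is

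$$
(\mathcal M_{ss}-m_h^2)\,C_s=\xi^2\left[(M^2+N)\Sigma-2\mu^2C_V\right]. \tag{17}
$$

The last term is negative. Using $|\Sigma|\le2.4$, $|N|\xi^2=M^2|\epsilon|/3$ and $m_h^2+m_a^2\le19225$, we find the one-sided bound

$$
\frac{(m_h^2+m_a^2)C_sQ^2}{M^2}\le\frac{19225\times2.4\,(\xi^2+|\epsilon|/3)}{9.4\times10^4}<0.064X_0^2 . \tag{18}
$$

*Step 3: the coefficient $b$ is not small.* We have $|N|=\eta\mu\sqrt K/2\le\mu\sqrt K/4$ and $C_V\ge0.8$. The bracket in (17) is therefore at most

$$
2.4M^2+0.6\mu\sqrt K-1.6\mu^2\le2.4M^2+0.057K<0.71K .
$$

With (16), this gives $\mu^2C_s<0.9\lambda^2v^2$. Also $\sin^2\beta\ge\frac12$, and so

$$\frac{m_h^2-M_Z^2\cos^2\beta}{\sin^2\beta}\le2m_h^2-M_Z^2 .$$

Inserting these bounds in (10), with $M_Z=91.2$ and $M_A\ge600$, gives

$$
b\ge1.938\times0.8-0.077-0.152>1.32 . \tag{19}
$$

*Step 4: the width bounds $X$.* The square root in (8) is at least 0.28, so (C4) gives $|G|<1650$. Since $M^2=\eta\Lambda^2\ge2041/X_0^2$,

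$$
|G|/M^2<0.81X_0^2 . \tag{20}
$$

By (4), $(X+Y)(X-2Y)=X^2-Y^2-\epsilon Q^2-\rho XY$. Thus (9) can be rearranged as

$$
X^2=Y^2+\epsilon Q^2+\frac{(m_h^2+m_a^2)C_sQ^2-G}{bM^2}+\rho XY+\frac{(m_h^2-2m_a^2)\tilde CX^2+m_a^2\Sigma X(2X-Y)}{bM_A^2}. \tag{21}
$$

By the lemma and (18)–(20), the first three terms on the right sum to at most

$$
\Big(0.0676+0.186+\frac{0.064+0.81}{1.32}\Big)X_0^2<0.916X_0^2 .
$$

Since $|\tilde C|\le1.2$ and $|Y|<0.26|X|$, the last two sum to at most

$$
\Big(0.0026+\frac{1.2(m_h^2-2m_a^2)+2.4\times2.26\,m_a^2}{1.32\times600^2}\Big)X^2<0.066X^2 .
$$

Together with $X_0<|X|$, these give $X^2<0.982X^2$, a contradiction. ∎

### 4.2 How close the bound is to optimal

Two families of points show that (13) cannot be improved much without further assumptions.

**The constant 140 GeV cannot be lowered below 109 GeV.** Take $\kappa=0$ and $\tan\beta=60$, and impose the alignment conditions of Ref. [8],

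$$
M=\mu,\qquad \lambda^2v^2=\frac{m_h^2-M_Z^2\cos2\beta}{2\sin^2\beta}\approx(109.4\ {\rm GeV})^2 .
$$

The vector $(\sin\beta,\cos\beta,0)$ solves the $d$ and $s$ rows of the eigenvalue equation with $m_h=125$ GeV. It also solves the $u$ row for $U=\Delta|H_u|^4$ with a suitable $\Delta>0$. The remaining CP-even block has positive trace and determinant at least $\lambda^2v^2\sin^22\beta\,(M_A^2+M_Z^2-\lambda^2v^2)>0$.

Here $m_a=0$ and $X=-Y$, so $G=m_h^2P^2<6\ {\rm GeV}^2$. Conditions (C1)–(C4) hold for every $\mu\ge100$ GeV, and $|X|=Q\lambda v/\mu>109\ {\rm GeV}/\mu$. A small $\kappa>0$ with $A_\kappa<0$ makes the $a_1$ massive and changes these numbers continuously.

**The constant 350 GeV cannot be lowered below 222 GeV.** Let $\lambda\to0$ at fixed $\kappa\ne0$, $\mu$, $\tan\beta$, $M_A$ and $m_a$, adjusting $A_\lambda$ and $A_\kappa$. Then $\mathcal M_{ss}\to\infty$ while $\mathcal M_{us}$ and $\mathcal M_{ds}$ stay finite. The CP-even doublet sector becomes that of the minimal model, and

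$$
Y\to0,\qquad C_s\to0,\qquad b\to\Sigma,\qquad \frac PQ\to\frac{3\kappa\mu v}{M_A^2-m_a^2}. \tag{22}
$$

Only the product $\kappa\mu$ enters, so $\mu$ can be arbitrarily large. Next let $M_A\to\infty$ at fixed $MX$, so that $C_u,C_d\to1$ and $G\to-2M^2X^2$. For $m_a=60$ GeV and $\tan\beta=60$, condition (C4) is saturated at $|X|\Lambda\approx222.4$ GeV.

These families test the theorem under its own assumptions. We do not claim that they pass all other experimental constraints.

### 4.3 The mass region $m_a\le125$ GeV

Above $m_h/2$, condition (C4) is empty, and large couplings do occur. For example, (22) with $M_A=\kappa\mu=2$ TeV and $\tan\beta=40$ gives $X_d\approx10$ at a local minimum obeying (C1)–(C3). We show that such a minimum cannot be the global one. Deeper minima along $D$-flat directions have been studied in Refs. [17,18]. Here we use one such direction to bound $X$.

**Theorem 3.** *Assume (C1), (C2), $M_A\ge1$ TeV and $0\le m_a\le125$ GeV. Let $U=\Delta|H_u|^4$ with $0\le\Delta\le\frac14$. If the electroweak vacuum is a global minimum of (1), then*

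$$
|X|\le\max\left\{1.4,\ \frac{210\ {\rm GeV}}{M_A\sin\beta\cos\beta}\right\}. \tag{23}
$$

For comparison, $\Delta\approx0.06$ gives $m_h=125$ GeV at large $\tan\beta$ in the absence of singlet mixing.

*Proof.* Write the potential as $V(H_u,H_d,S)$. At $S=v_s$ it is a constant plus quadratic and quartic forms in the doublets. Stationarity under a common rescaling of the doublets gives

$$
V(0,0,v_s)-V_{\rm EW}=\tfrac14m_0^2v^2,\qquad m_0^2=\lambda^2v^2\sin^22\beta+M_Z^2\cos^22\beta+4\Delta v^2\sin^4\beta<214^2 .
$$

Reversing the sign of $S$ at zero doublet fields adds $-\frac43\kappa A_\kappa v_s^3$. With $m_+^2=\max\{0,-3\kappa A_\kappa v_s\}$, it follows that

$$
V(0,0,-v_s)-V_{\rm EW}\le\tfrac14m_0^2v^2+\tfrac49m_+^2v_s^2 . \tag{24}
$$

The two doublet minimization conditions give

$$m_u^2+m_d^2+2\mu^2=M_A^2-\lambda^2v^2-2\Delta v_u^2\le M_A^2 .$$

Hence, for real $t$ and one of the two signs,

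$$
V(t,\pm t,-v_s)-V(0,0,-v_s)\le-Rt^2+\ell^2t^4,
$$

where $R=2|2\lambda\kappa v_s^2-\Lambda^2|-M_A^2$ and $\ell=\sqrt{\lambda^2+\Delta}<0.867$.

If $R>0$, the right side has minimum $-R^2/(4\ell^2)$. For either sign of $R$, global stability and (24) therefore require $R\le\ell\,(m_0v+\frac43m_+v_s)$. This implies

$$
4|\lambda\kappa|v_s^2\le M_A^2(1+2\eta)+\ell m_0v+\tfrac43\ell m_+v_s .
$$

Multiply by $4|\lambda\kappa|/M_A^2$, use $4|\lambda\kappa|\le1$, and set $\zeta=|\kappa|\mu/M_A$. The result is

$$
16\zeta^2\le1+2\eta+\frac{\ell m_0v}{M_A^2}+\frac{16}3\,\frac{\ell m_+\zeta}{M_A}. \tag{25}
$$

Now suppose that $|X|>1.4$. The lemma with $X_0=1.4$ gives $\xi<0.364$. Equation (4) then gives $\delta>1.014$, so that $\xi<0.36\delta$. Since $M\delta=3\zeta v$, we also have $\eta<3\zeta v/M_A\le0.522\zeta$. From (3) and (5),

$$
m_+^2\le m_a^2+\Big(\tfrac{64}{63}\,1.36^2+0.36\Big)M^2\delta^2\le m_a^2+(4.5\,\zeta v)^2 .
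$$

If $\zeta\ge0.35$, then $m_+/\zeta<861$, and dividing (25) by $\zeta^2$ gives

$$
16\le\frac{1.033}{0.35^2}+\frac{1.044}{0.35}+\frac{16}{3}(0.867)(0.861)<15.5 .
$$

This is impossible, so $\zeta<0.35$ and $\delta<182.7/M$. Moreover, $\xi=|\epsilon|/\delta<22.8/M$, by (7) and $\Lambda^2=MM_A$. Equation (4) finally gives $|X|\le\frac{64}{63}(\delta+\xi)<210/M$. ∎

At $(M_A,\tan\beta)=(1\ {\rm TeV},8)$ and $(1.5\ {\rm TeV},19)$, this gives $|X|<1.8$ and $|X|<2.7$. Theorem 3 does not apply to a long-lived metastable vacuum, whereas Theorem 2 does.

### 4.4 Production at the LHC

Let $\hat\sigma$ be the cross section for a pseudoscalar of the same mass with unit reduced coupling. For gluon fusion, let $\hat\sigma_u$ and $\hat\sigma_d$ be the cross sections from up-type and down-type quark loops alone. At leading order the amplitudes are linear in $X_u$ and $X_d$. Theorem 2 and the triangle inequality therefore give

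$$
\begin{aligned}
\sigma(b\bar b\to a_1)&\le X_0^2\,\hat\sigma(b\bar b\to a),\\
\sigma(bg\to ba_1)&\le X_0^2\,\hat\sigma(bg\to ba),\\
\sigma(gg\to a_1)&\le X_0^2\left(\cos^2\beta\sqrt{\hat\sigma_u}+\sin^2\beta\sqrt{\hat\sigma_d}\right)^2,
\end{aligned}\tag{26}
$$

with $X_0^2<2$, at any collider energy and for any cuts. Under the assumptions of Theorem 3, $X_0$ is replaced by the right side of (23).

At $\tan\beta=30$, the first two rates in (26) are more than 450 times smaller than for a pure doublet pseudoscalar. The doublet component obeys $|P|<0.047$, compared with the value 0.14 implied by Ref. [5]. If $\mu\ge140$ GeV and $\Lambda\ge350$ GeV, then $X_0\le1$ and there is no enhancement at all.

Radiative $\Upsilon$ decays and dimuon searches can give stronger limits than (13) at some masses, provided the $a_1$ decays mainly into Standard Model fermions [10–12]. The bound (13) covers all masses up to 60 GeV and does not involve the $a_1$ branching ratios. It also tightens as the lower limits on $\mu$ and $\Lambda$ rise.

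The theorems are exact for the potential (1). Loop corrections that only shift its parameters are covered, provided the assumptions are imposed on the shifted values. We have not bounded the remaining corrections, such as other field-dependent terms, momentum dependence, and threshold corrections to the $a_1b\bar b$ vertex [19]. These can change the numerical constants.

## 5 Conclusions

We have derived an exact formula for the coupling of the CP-even NMSSM Higgs states to a pair of light pseudoscalars. It shows that the coupling of the 125 GeV state to $a_1a_1$ cannot be tuned away when the $a_1$ couples strongly to bottom quarks.

For $m_{a_1}\le60$ GeV and under (C1)–(C4), the reduced Yukawa couplings of the $a_1$ sum to at most 1.4, and explicit examples reach 1.09. Large $\tan\beta$, on which the prospects for $b\bar b$ and $bg$ fusion in Ref. [3] rely, thus yields less than a factor of two over couplings of Standard Model strength. This turns the tendency seen in scans [5,6] into a bound valid at every point of the region considered. For masses up to 125 GeV and $M_A\ge1$ TeV, couplings beyond (23) require a vacuum that is not absolutely stable.

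These bounds do not limit $h_2\to a_1a_1$ for a singlet-like $h_2$, since that coupling survives when the $a_1$ has no doublet component. They therefore strengthen the case for searching for the $a_1$ in Higgs-to-Higgs decays [3,4,6].

## References

[1] U. Ellwanger, C. Hugonie and A. M. Teixeira, Phys. Rept. **496**, 1 (2010).

[2] D. J. Miller, R. Nevzorov and P. M. Zerwas, Nucl. Phys. B **681**, 3 (2004).

[3] M. M. Almarashi, *Review of a light NMSSM pseudoscalar Higgs state production at the LHC*, arXiv preprint (October 2021).

[4] M. M. Almarashi, arXiv:2104.00155.

[5] J. Cao, F. Ding, C. Han, J. M. Yang and J. Zhu, JHEP **11**, 018 (2013), arXiv:1309.4939.

[6] N.-E. Bomark, S. Moretti, S. Munir and L. Roszkowski, JHEP **02**, 044 (2015), arXiv:1409.8393.

[7] F. Domingo, S. Heinemeyer, J. S. Kim and K. Rolbiecki, arXiv:1602.07691.

[8] M. Carena, H. E. Haber, I. Low, N. R. Shah and C. E. M. Wagner, arXiv:1510.09137.

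[9] S. Baum, N. R. Shah and K. Freese, JHEP **04**, 011 (2019), arXiv:1901.02332.

[10] G. Arcadi and A. Djouadi, arXiv:2612.16884.

[11] F. Domingo, U. Ellwanger, E. Fullana, C. Hugonie and M.-A. Sanchis-Lozano, arXiv:0810.4736.

[12] U. Haisch, J. F. Kamenik, A. Malinauskas and M. Spira, arXiv:1802.02156.

[13] M. Misiak and M. Steinhauser, arXiv:1702.04571.

[14] ATLAS Collaboration, arXiv:2612.07685.

[15] ATLAS Collaboration, arXiv:2608.07332.

[16] B. A. Dobrescu and K. T. Matchev, arXiv:hep-ph/0008192.

[17] T. Kobayashi, T. Shimomura and T. Takahashi, arXiv:1203.4328.

[18] J. Beuria, U. Chattopadhyay, A. Datta and A. Dey, arXiv:1612.06803.

[19] R. N. Hodgkinson and A. Pilaftsis, arXiv:hep-ph/0612188.
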